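\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Uniruled symplectic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle \tableofcontents

\section{Introduction}

A closed symplectic manifold is uniruled if it has a nonzero genus zero Gromov--Witten invariant $\langle[pt],\delta_1,\dots,\delta_n\rangle_A$ with $A\neq0$. Such an $A$ is a uniruled class, and it is minimal if no uniruled class has smaller area. Hu, Li and Ruan proved that uniruledness is unchanged by blowing up and down \cite{HLR}. A basic question of symplectic birational geometry is which uniruled submanifolds can lie in a manifold that is not uniruled.

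For divisors the main result is due to Li and Ruan \cite{LR}, who extended earlier work of McDuff. Let $D\subset X$ be a symplectic divisor with normal bundle $N$. Suppose that a minimal uniruled class $A$ of $D$ has a nonzero invariant in which only $k\leq c_1(N)(A)+1$ insertions, the point included, are not taken from $X$. Then $X$ is uniruled. They deduce a statement in higher codimension for submanifolds with a large product neighborhood, and leave general normal bundles open; see also the survey \cite{LR2}. An analogue for rational connectedness is studied in \cite{HR}.

In this paper we extend the theorem to all codimensions and to classes that need not be minimal. In both directions a condition on areas is unavoidable. We show by examples that the conditions we obtain are attained.

Some definitions are needed. Let $\iota:Z\to(X,\omega)$ be a closed connected symplectic submanifold with normal bundle $N$. For $A\in H_2(Z;\Z)$ write $N(A)=c_1(N)(A)$, and let $[A]$ be the set of classes with the same image as $A$ in $H_2(X;\Z)$. A \emph{tubular neighborhood of size $r$} is an open set $U\supset Z$ with a proper function $H:U\to[0,r)$ that generates a circle action of period one, free away from $Z=H^{-1}(0)$. The model is the product of $Z$ with a ball of capacity $r$. Such neighborhoods always exist for small $r$.

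The \emph{order} $\ord(A)$ of a nonzero class of $Z$ is the largest $j+2$ such that
\[
\langle\tau_j([pt]),\delta_1,\dots,\delta_n\rangle^Z_A\neq0
\]
for some $\delta_i\in H^{>0}(Z)$. We put $\ord(A)=0$ if there is no such invariant.

\begin{definition}\label{wmin}
Let $w\geq2$. A class $A$ of $Z$ is \emph{$w$-minimal} if
\begin{itemize}
\item[(M1)] every class of order at least $w$ has area at least $\omega(A)$;
\item[(M2)] any two or more classes of positive order, repetitions allowed, whose orders add up to more than $w$ have total area greater than $\omega(A)$.
\end{itemize}
\end{definition}

A minimal uniruled class is $w$-minimal for every $w$. If $Z$ is monotone, then every class $A$ of positive order is $c_1(A)$-minimal, however large its area (Lemma \ref{examples}).

\begin{theorem}\label{main}
Let $Z\subset X$ have codimension $2m$ and a tubular neighborhood of size $r$. Let $A$ be a $(j+2)$-minimal class of $Z$. Suppose that for some homogeneous $\beta_i\in H^{>0}(Z)$ and $\alpha_i\in H^{>0}(X)$,
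\begin{equation}\label{I}
\mathcal I=\sum_{A'\in[A]}\langle\tau_j([pt]),\beta_2,\dots,\beta_k,\iota^*\alpha_1,\dots,\iota^*\alpha_l\rangle^Z_{A'}\neq0,
\end{equation}
the term $A'=A$ being nonzero. Assume that $N(A')\geq N(A)$ for all $A'\in[A]$ of positive order. If
\begin{equation}\label{ineq}
k+(m-1)\left\lfloor\frac{\omega(A)}{r}\right\rfloor\leq N(A)+1,
\end{equation}
then $X$ is uniruled.
\end{theorem}

The assumption on $N(A')$ is automatic if $m=1$ or if $\iota_*$ is injective on $H_2$. For $m=1$ the size plays no role, and the case where $j=0$ and $A$ is minimal is the theorem of Li and Ruan. (They identify a class of $D$ with its image in $X$. When $\iota_*$ is not injective, their invariant has to be read as the sum (\ref{I}), which is what the degeneration formula detects.)

For $k=1$ the inequality (\ref{ineq}) cannot be weakened, for any $m\geq2$ and any $N(A)\geq0$. This is seen already on spheres.

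\begin{cor}\label{spheres}
Let $X$ be a non-uniruled manifold of dimension $2n\geq6$, and let $S\subset X$ be a symplectic sphere of area $a$ with $c=c_1(X)(S)\geq2$. Then every tubular neighborhood of $S$ has size at most
\[
a\Big/\left\lceil\frac{c-1}{n-2}\right\rceil .
\]
For all such $n$, $c$ and $a$, every smaller size occurs in some non-uniruled $X$.
\end{cor}

For divisors one might hope to drop minimality altogether, as one can for free rational curves in projective geometry. This is false, and for the two $S^2$-bundles over $S^2$ in Example \ref{divisors} our theorem gives the exact threshold. On the other hand, for monotone toric divisors the theorem gives a complete answer.

\begin{cor}\label{toric}
Let $D$ be a toric Fano manifold with a monotone K\"ahler form, and let $N$ be a line bundle on $D$. Then $D$ is a symplectic divisor with normal bundle $N$ in some closed non-uniruled manifold if and only if $N^{-1}$ is big.
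\end{cor}

We have not been able to remove the bound on the number $k$ of insertions, which is inherited from \cite{LR}. It is harmless when $Z$ is homologically injective, and for minimal classes of projective manifolds (Corollary \ref{projective}).

The proof takes place on the blow-up $W$ of $X\times S^2$ along $Z\times\{0\}$, with its circle action, and involves no relative invariants. Localization on this space was used by Fan and Lee \cite{FL} for hypersurfaces. Iritani \cite{Ir} combined it with the quantum Riemann--Roch theorem to decompose the quantum cohomology of blow-ups, and Cai \cite{Ca} carried this over to symplectic manifolds. We borrow their framework, and Proposition \ref{cone} belongs to it. The new step is to restrict the $J$-function of $W$ to one point of $Z$ and to compute the leading coefficient of its pole at $z=0$ in two ways. Localization identifies this coefficient with $\mathcal I$ times a power of the equivariant parameter, up to higher order terms. If $X$ is not uniruled, positivity of area bounds that power from below. The two answers contradict (\ref{ineq}).

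The paper proceeds as follows. Section 2 gives the basic properties of the order and constructs the extremal examples. Section 3 sets up the Gromov--Witten theory of $W$, and Section 4 derives the constraints that hold when $X$ is not uniruled. Theorem \ref{main} is proved in Section 5, and the corollaries in Section 6.

\section{Uniruled classes and their orders}

\subsection{Definition and basic properties}

Cohomology has real coefficients, and $|\delta|$ denotes half the degree of a class $\delta$. All invariants have genus zero. We use the string, dilaton and divisor equations, the topological recursion relation, deformation invariance and virtual localization. For general symplectic manifolds see \cite{Hi}. Odd classes only introduce signs.

A nonzero invariant $\langle\tau_j([pt]),\delta_1,\dots,\delta_n\rangle_A$ satisfies the dimension condition
\begin{equation}\label{dim}
j+2=c_1(A)-\sum_i(|\delta_i|-1).
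\end{equation}

\begin{lemma}\label{order}
We have $\ord(A)\leq c_1(A)$ for every class of positive order. A class of least area among those of positive order is a uniruled class. In particular, a manifold is uniruled if and only if it has a class of positive order.
\end{lemma}

\begin{proof}
An insertion from $H^1$ makes the invariant vanish, as one sees by forgetting its marked point. So the first claim follows from (\ref{dim}).

The second is implicit in \cite{HLR}. Let $A$ have least area, take a nonzero invariant in class $A$ with $j$ as small as possible, and suppose $j>0$. Add two insertions $[\omega]$ by the divisor equation and apply topological recursion at the first point. Every resulting term has a factor $\langle\tau_{j-1}([pt]),\delta_{i_1},\dots,\delta_{i_e},\phi\rangle_{A'}$, where $A'=A$ or $\omega(A')<\omega(A)$. If $A'=0$, then $e\geq1$ by stability, and the factor vanishes because $[pt]\cup\delta_{i_1}=0$. If $A'\neq0$, it vanishes by the choice of $A$ and $j$, after using the string equation when $\phi=1$. This is a contradiction.
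\end{proof}

\begin{lemma}\label{examples}
A minimal uniruled class is $w$-minimal for all $w\geq2$. A class $A$ that minimizes $\omega/c_1$ among classes of positive order is $c_1(A)$-minimal.
\end{lemma}

\begin{proof}
In the first case every class of positive order has area at least $\omega(A)$, by Lemma \ref{order}. In the second case every such class $A'$ has area at least $\ord(A')\,\omega(A)/c_1(A)$. Both (M1) and (M2) follow.
\end{proof}

We will also need the following result.

\begin{theorem}[\cite{HLR}]\label{HLR}
A symplectic blow-up of $X$ is uniruled if and only if $X$ is.
\end{theorem}

\subsection{Some motivating examples}

\begin{prop}\label{sharp}
Let $m\geq2$, $\nu\geq0$, $\ell=\lceil(\nu+1)/(m-1)\rceil$ and $0<r<a/\ell$. There is a closed non-uniruled K\"ahler manifold of complex dimension $m+1$ containing a symplectic sphere $S$ of area $a$, with $N(S)=\nu$ and a tubular neighborhood of size $r$.
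\end{prop}

\begin{proof}
Suppose first that $\nu\geq m-2$. Choose integers $1\leq d_i\leq\ell$ with $d_1+\dots+d_{m-1}=\nu+1$. Cut the moment orthant $\{x_0,\dots,x_m\geq0\}$ of $\C^{m+1}$ by the inequality
\[
v:=x_0+d_1x_1+\dots+d_{m-1}x_{m-1}+x_m-a\geq0 .
\]
This is a weighted blow-up of the origin. The edge $x_1=\dots=x_{m-1}=v=0$ is a sphere $S$ of area $a$. The parallel segment over $(x_1,\dots,x_{m-1},v)$ has length $a-\sum d_ix_i+v$. Hence the normal bundle of $S$ is $\bigoplus\mathcal O(d_i)\oplus\mathcal O(-1)$, of degree $\nu$.

Put $H=x_1+\dots+x_{m-1}+v$. Where $H<a/\ell$ the above length is positive, so the facets $x_0=0$ and $x_m=0$ do not meet there. The normals of the facets $x_1,\dots,x_{m-1},v$, together with either of the remaining two, form a $\Z$-basis. Therefore $\{H<r\}$ is smooth and is a tubular neighborhood of size $r$. The singularities lie in the compact face $x_0=x_m=v=0$. We resolve them by further small cuts that avoid $\{H\leq r\}$.

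The result is a toric modification of $\C^{m+1}$ at the origin, with an invariant K\"ahler form that can be taken flat outside a large ball. Implant it in a large flat complex torus. All rational curves of the resulting manifold lie in the exceptional set, so it is not uniruled.

If $\nu<m-2$, then $\ell=1$. Use the construction with $\nu+2$ in place of $m$, and multiply by large flat $2$-tori.
\end{proof}

\begin{example}\label{divisors}
Take $m=2$ and blow up $S$ by an amount $\epsilon<r$. The blow-up is not uniruled. Its exceptional divisor $D$ is an $S^2$-bundle over $S^2$, whose fiber $F$ has area $\epsilon$ and normal degree $N(F)=-1$. The section class $A$ with $N(A)=0$ has area $a$. Note that $[A]=\{A\}$.

(i) For $\nu=0$ we get $D=S^2\times S^2$, with $A$ the second factor and $\langle[pt]\rangle_A=1$. So \emph{a divisor in a non-uniruled manifold can have a uniruled class with $k=1$ and $N(A)=0$}. The ratio $\omega(A)/\omega(F)$ can be any number greater than $1$. If it were at most $1$, the ambient manifold would be uniruled.

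(ii) For $\nu=1$ we get the one-point blow-up of $\PP^2$. Here $A=F+E$ is the line class, $E$ is the exceptional curve, and $\langle\tau_1([pt])\rangle_A=1$. The ratio $\omega(A)/\omega(F)$ can be any number greater than $2$. Conversely, suppose that it is less than $2$. A class of positive order has the form $iF+i'E$ with $i\geq1$ and $i'\geq0$, and its order is at most $2i+i'$. So $A$ is $3$-minimal, and by Theorem \ref{main} every manifold containing $D$ with this normal bundle is uniruled. The theorem of \cite{LR} does not apply here, because the only minimal class is $F$.
\end{example}

\section{The master space and localization}

\subsection{The master space}

Let $W$ be the blow-up of $X\times S^2$ along $Z\times\{0\}$, with exceptional divisor $P=\PP(N\oplus\C)$. The rotation of $S^2$ lifts to $W$. Let $\lambda$ be the equivariant parameter, normalized to be the weight of $T_0S^2$. There are three fixed components:
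\begin{itemize}
\item $X\times\{\infty\}$;
\item the proper transform $\tilde X$ of $X\times\{0\}$, which is the blow-up of $X$ along $Z$, and is $X$ itself if $m=1$;
\item the section $\PP(0\oplus\C)$ of $P$, which we identify with $Z$. Its normal bundle is the sum of $N$ with weight $-\lambda$ and a trivial line with weight $\lambda$.
\end{itemize}

We only use curve classes of degree zero over $S^2$. Such a class is written $(B,d)$, where $B$ is its image in $H_2(X;\Z)$ and $d$ is its intersection number with $\tilde X$. A line in a fiber of $P\to Z$ has class $(0,1)$ and Chern number $m$.

Give $S^2$ area greater than $r$, and let $\zeta$ be a Darboux coordinate centered at $0$. For $0<\epsilon<r$, the symplectic cut \cite{Le} along $H+\pi|\zeta|^2=\epsilon$ defines an invariant form $\omega_\epsilon$ on $W$, with $\omega_\epsilon(B,d)=\omega(B)+d\epsilon$. These forms are deformations of one another. Hence an equivariant invariant of $W$ in the class $(B,d)$ vanishes unless
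\begin{equation}\label{area}
d\geq-\omega(B)/r .
\end{equation}
This is the only use of the size $r$.

For all other purposes we fix a tamed $J$ on $X$ which, near $Z$, is induced by a tamed structure on $Z$ and a Hermitian connection on $N$. It lifts to an invariant almost complex structure on $W$, tamed by $\omega_\epsilon$ for small $\epsilon$, for which the projections to $X$ and $S^2$ are holomorphic. So for an effective class $(B,d)$, either $\omega(B)>0$, or $B=0$ and $d\geq0$. Only finitely many $B$ of bounded area occur. Curves in a class $(0,d)$ with $d>0$ lie in fibers of $P\to Z$.

Fix a fiber $C\cong\PP^m$ of $P\to Z$. Let $o$ be the point $C\cap Z$, and let $o'$ be a point of $\tilde X\setminus P$. Let $p\in H^2_{S^1}(W)$ be the class of $\tilde X$. Then
\begin{equation}\label{core}
H^*_{S^1}(C)=\R[\lambda,p]/\big(p(p-\lambda)^m\big),\qquad p|_o=0,\qquad [P]|_C=\lambda-p .
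\end{equation}
Since $\tilde X$ is connected and meets $C$, the restriction of any class $\alpha$ to $o'$ is obtained from $\alpha|_C$ by setting $p=\lambda$.

\subsection{Generating functions}

Write $\gamma_1,\dots,\gamma_L\in H^{>0}(Z)$ for the list $\beta_2,\dots,\beta_k,\iota^*\alpha_1,\dots,\iota^*\alpha_l$. We lift them to equivariant classes $\hat\gamma_i$ on $W$. The lift of $\iota^*\alpha_i$ is the pull-back of $\alpha_i$. The lift of $\beta_i$ is obtained by pulling back to $P$ and pushing forward to $W$. Thus $\hat\gamma_i|_P$ is $\gamma_i$ in the first case and $\gamma_i\cup[P]$ in the second, and $\hat\gamma_i|_Z$ is $\gamma_i$ or $\lambda\gamma_i$ respectively. Put
\[
t=\sum_iy_i\hat\gamma_i ,
\]
where $y_i$ is a formal variable of the same parity as $\gamma_i$. Then $t|_C=0$ and $t|_{o'}=0$.

We work with series in monomials $Q^Bq^dy^K$, where $(B,d)$ is a sum of effective classes and $K$ is a multi-index. They are completed with respect to $\omega_\epsilon$ and $|K|$. A subscript $B,K$ denotes the coefficient of $Q^By^K$, which is a Laurent series in $q$. Setting $Q=0$ means keeping the terms with $B=0$.

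Let $*$ be the equivariant quantum product of $W$ at the point $t$. With dual bases $\phi_a,\phi^a$ of $H^*_{S^1}(W)$ over $\R[\lambda]$, define
\[
M(\alpha)=\alpha+\sum\frac{Q^Bq^d}{n!}\Big\langle\alpha,t,\dots,t,\frac{\phi_a}{z-\psi}\Big\rangle_{(B,d)}\phi^a,\qquad f=M(1).
\]
Here $n$ is the number of insertions $t$, and the unstable term is omitted. The coefficients are power series in $z^{-1}$ whose terms are polynomial in $\lambda$. The string equation gives $f=1+t/z+O(z^{-2})$. Topological recursion and the divisor equation give
\begin{equation}\label{qde}
z\partial_{y_i}M=M\circ(\hat\gamma_i*),\qquad (z\partial_\xi+\xi)M=M\circ(\xi*)
\end{equation}
for $\xi\in H^2_{S^1}(W)$, where $\partial_\xi$ multiplies $Q^Bq^d$ by $\xi(B,d)$.

\subsection{Restriction to the fixed components}

For a closed symplectic manifold $F$, choose a homogeneous basis $\phi_0=1,\phi_1,\dots$ of $H^*(F)$. Let
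\[
J_F(\sigma)=1+\frac\sigma z+\sum\frac{Q_F^A}{n!}\Big\langle\sigma,\dots,\sigma,\frac{\phi_a}{z(z-\psi)}\Big\rangle^F_A\phi^a
\]
be its $J$-function, and let $\partial_a$ be the derivative in the direction $\phi_a$. For $F=Z$ we specialize $Q_F^A$ to $Q^{\iota_*A}(-\lambda)^{-N(A)}$. For $F=\tilde X$ we specialize it to $Q^Bq^d\lambda^{-d}$, where $(B,d)$ is the class of $A$ in $W$.

The next statement combines three known results. It is used in this form for the same space $W$ in \cite{Ir} and, in the symplectic category, in \cite{Ca}.

\begin{prop}\label{cone}
Let $F=Z$ or $\tilde X$. The coefficient of each monomial $Q^Bq^dy^K$ in $f|_F$ is a rational function of $z$. After Laurent expansion at $z=0$,
\begin{equation}\label{form}
f|_F=\Delta_F\sum_ac_a(z)\,z\partial_aJ_F(\sigma)
\end{equation}
for some $H^*(F)$-valued series $\sigma$ and scalar series $c_a(z)$. Their coefficients lie in $\R[\lambda^{\pm1}]$ and $\R[\lambda^{\pm1}][[z]]$ respectively. The factor $\Delta_F$ does not depend on $Q,q,y$, and
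\[
\log\Delta_F\in\eta_F/z+H^{even}(F)[\lambda^{-1}][[z]]
\]
with $\eta_F\in H^{even}(F)[\lambda^{-1}]$ having components only in degrees $\geq4$. Moreover, the coefficients of $f|_{o'}$ have no pole other than $z=0$.
\end{prop}

\begin{proof}
Apply virtual localization \cite{GP,Hi} to $f$. A fixed stable map in the fiber over $0\in S^2$ consists of subcurves in $Z$ and $\tilde X$, joined by multiple covers of lines from $Z$ to $\tilde X$ in the fibers of $P$. Consider the marked point carrying $\psi$. If it is the free end of such a cover, then $\psi$ has nonzero weight, and the contribution is rational in $z$ and regular at $z=0$. Otherwise it lies on a subcurve in $F$. Then $\psi$ is nilpotent and the contribution is polynomial in $z^{-1}$. Only the second case occurs at $o'$, since $o'\notin P$.

Cutting the nodes that leave this subcurve shows, as in \cite[Theorem 2]{Br}, that $zf|_F$ lies on Givental's cone for the theory of $F$ twisted by the inverse equivariant Euler class of its normal bundle. Its input is $t|_F$ plus the contributions of the first kind.

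The leading power of $\lambda$ in the Euler class accounts for our specialization of $Q_F$. By the quantum Riemann--Roch theorem (\cite{CG}, and \cite[Appendix A]{Ca} in the symplectic case), the twisted cone is then $\Delta_F$ times the untwisted one, with $\Delta_F$ as stated. Finally, by \cite{G2}, each point of the untwisted cone is $z$ times a combination of the $z\partial_aJ_F(\sigma)$, for some $\sigma$, with coefficients regular at $z=0$. These operations converge $\lambda^{-1}$-adically, and by homogeneity every coefficient is a monomial in $\lambda$.
\end{proof}

At $Q=q=y=0$ we have $f=1$ and $J_F(\sigma)=e^{\sigma/z}$. So $\sigma=-\eta_F$ there.

Write $\sigma=u+\sigma'$, with $u$ a scalar and $\sigma'$ of positive degree. By the string equation, $J_F(\sigma)$ restricts at a point to $e^{u/z}\Phi_F(\sigma')$, where
\[
\Phi_F(\sigma')=1+\sum_{A\neq0}\sum_{j,n}\frac{Q_F^A}{n!\,z^{j+2}}\langle\tau_j([pt]),\sigma',\dots,\sigma'\rangle_A^F .
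\]
Hence the restriction of (\ref{form}) to a point of $F$ is
\begin{equation}\label{point}
e^{u/z}\Big(b_0(z)\,\Phi_F(\sigma')+\sum_{a\neq0}b_a(z)\,z\partial_a\Phi_F(\sigma')\Big).
\end{equation}
Here $b_a=c_a\,\Delta_F|_{pt}$ is regular at $z=0$. At $Q=q=y=0$ we have $u=0$ and $b_0=1$.

\section{Invariants of $W$ with a point insertion}

\subsection{Fiber classes}

Let $M_0$ and $*_0$ be the values of $M$ and $*$ at $Q=y=0$. Put
\[
h=f|_o,\qquad h_0=M_0(1)|_o,\qquad\theta=zq\partial_q .
\]
By (\ref{point}), $h_0=e^{u_0/z}\,b(z)$, where $u_0=O(q)$ and $b=1+O(q)$ is regular at $z=0$. Set $s=q\partial_qu_0$. Then
\begin{equation}\label{theta}
\theta^ih_0=h_0\cdot\big(s^i+O(z)\big).
\end{equation}

\begin{lemma}\label{fiber}
Let $\alpha\in H^*_{S^1}(W)$, and write $\alpha|_C=\sum_{i=0}^ma_ip^i$ with $a_i\in\R[\lambda]$. Then
\[
M_0(\alpha)|_{o'}=\sum_ia_i\lambda^i,\qquad M_0(\alpha)|_o=\sum_ia_i\theta^ih_0 .
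\]
Moreover,
\begin{equation}\label{curve}
q=-s(s-\lambda)^{m-1}.
\end{equation}
\end{lemma}

\begin{proof}
Curves in a class $(0,d)$ with $d>0$ lie in fibers of $P$. So the quantum corrections in $M_0$ and $*_0$ are pushed forward from $P$, which gives the first formula. The curves through $o$ lie in $C$, so $M_0(\alpha)|_o$ depends only on $\alpha|_C$.

For $d>0$, the coefficient of $q^d$ in $p*_0p^i$ is the push-forward of a class of degree $2(i-md)$ on $P$. Hence $p*_0p^i=p^{i+1}$ for $i<m$. Lines in the fibers of $P$ are unobstructed, and exactly one line joins two given points of a fiber. Hence $p*_0p^m=p^{m+1}+q[P]$.

By (\ref{qde}) with $\xi=p$, we have $M_0(p*_0\alpha)|_o=\theta M_0(\alpha)|_o$. Thus $M_0(p^i)|_o=\theta^ih_0$ for $i\leq m$, which is the second formula. Taking $\alpha=p^m$ and using (\ref{core}) gives
\[
\theta(\theta-\lambda)^mh_0=q(\lambda-\theta)h_0 .
\]
By (\ref{theta}), $s(s-\lambda)^m=q(\lambda-s)$. As $s=O(q)$, we may cancel $s-\lambda$.
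\end{proof}

By (\ref{curve}), power series in $q$ over $\R(\lambda)$ are the same as power series in $s$, and $q=0$ corresponds to $s=0$. Also $q$ is a polynomial of degree $m$ in $s$. So $1,s,\dots,s^{m-1}$ are linearly independent over $\R(\lambda,q)$.

\subsection{Polynomiality}

Put $g=M_0^{-1}f$.

\begin{lemma}\label{poly}
We have $g=1+t/z+O(z^{-2})$, and
\[
g_{B,K}\in q^{-n}H^*_{S^1}(W)[q,z^{-1}],\qquad n=\lfloor\omega(B)/r\rfloor .
\]
\end{lemma}

\begin{proof}
The first claim follows from $M_0=1+O(z^{-1})$ and $M_0(1)=1+O(z^{-2})$.

Let $G=M_0^{-1}M$, so that $g=G(1)$. The lower bound on the powers of $q$ follows from (\ref{area}), since $M_0^{-1}$ has no negative powers of $q$. It remains to show that $G_{B,K}$ is a polynomial in $q^{\pm1}$ and $z^{-1}$.

Each coefficient $(\alpha*)_{B,K}$ is a Laurent polynomial in $q$. Indeed, the invariants lie in $\R[\lambda]$, so they vanish when the virtual dimension, which grows with $d$, exceeds the degree of the insertions.

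Let $\xi$ be the pull-back of $[\omega]$ from $X$. It is nilpotent and vanishes on the classes $(0,d)$. So $\xi*_0$ is the cup product with $\xi$, and by (\ref{qde}) it commutes with $M_0$. Therefore
\[
z\partial_{y_i}G=G\circ(\hat\gamma_i*),\qquad(z\partial_\xi+\xi)G=G\circ(\xi*).
\]
We argue by induction on $\omega(B)$ and $|K|$, starting from $G_{0,0}=1$. If $K\neq0$, the first equation expresses $zG_{B,K}$ as a finite sum involving earlier coefficients. If $K=0$ and $B\neq0$, the second equation gives
\[
\big(z\,\omega(B)+\operatorname{ad}\xi\big)G_{B,0}=\sum_{B'\neq0}G_{B-B',0}\circ(\xi*)_{B',0}.
\]
The operator on the left has an inverse that is polynomial in $z^{-1}$, because $\operatorname{ad}\xi$ is nilpotent and $\omega(B)>0$.
\end{proof}

\subsection{Consequences of non-uniruledness}

\begin{lemma}\label{vanish}
If $X$ is not uniruled, then $f|_{o'}=1$.
\end{lemma}

\begin{proof}
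By Theorem \ref{HLR} and Lemma \ref{order}, $\Phi_{\tilde X}=1$. By (\ref{point}),
\[
\log f|_{o'}=u/z+\log b_0(z),
\]
which has no term $z^{-i}$ with $i\geq2$. On the other hand, the coefficients of $f|_{o'}-1$ are $O(z^{-2})$ at infinity and have poles only at $z=0$. So they lie in $z^{-2}\R[\lambda][z^{-1}]$, and the same holds for $\log f|_{o'}$. Hence $\log f|_{o'}=0$.
\end{proof}

Our main object is the quotient
\[
\rho=h/h_0,
\]
expanded at $z=0$.

\begin{prop}\label{bound}
Suppose that $X$ is not uniruled. Let $B\neq0$ and $n=\lfloor\omega(B)/r\rfloor$. Then $\rho_{B,K}$ is either zero or has a pole of order at least $2$ at $z=0$. In the second case, the coefficient of its highest pole lies in
\[
s^{-n}(s-\lambda)^{1-(m-1)n}\,\R[\lambda,s].
\]
\end{prop}

\begin{proof}
Write $g_{B,K}|_C=\sum_{i=0}^mg_ip^i$. Since $t|_C=0$, Lemma \ref{poly} gives
\[
g_i\in q^{-n}z^{-2}\,\R[\lambda,q,z^{-1}].
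\]
Restrict $f=M_0(g)$ to $o'$ and to $o$. Lemmas \ref{fiber} and \ref{vanish} give
\begin{equation}\label{two}
\sum_ig_i\lambda^i=0,\qquad h_{B,K}=\sum_ig_i\,\theta^ih_0 .
\end{equation}
The $g_i$ are polynomials in $q^{\pm1}$ and $z^{-1}$. So in each degree in $q$ the second formula is an identity of rational functions of $z$, and we may expand it at $z=0$.

If all $g_i$ vanish, then $\rho_{B,K}=0$. Otherwise let $z^{-w}\Pi(p)$ be the most singular term of $\sum g_ip^i$, so that $w\geq2$. By the first formula in (\ref{two}), $\Pi(p)=(p-\lambda)\Pi_1(p)$, where $\Pi_1\in q^{-n}\R[\lambda,q][p]$ is nonzero and of degree less than $m$ in $p$. By the second formula and (\ref{theta}),
\[
\rho_{B,K}=z^{-w}\big((s-\lambda)\Pi_1(s)+O(z)\big).
\]
We have $\Pi_1(s)\neq0$ by the linear independence of $1,\dots,s^{m-1}$. Now substitute (\ref{curve}) for $q$.
\end{proof}

\section{The proof of the main theorem}

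\subsection{A nonvanishing theorem}

We now compute the same pole from the invariants of $Z$. Put $B=\iota_*A$ and $w=j+2$, and let $K$ be the multi-index with $y^K=y_1\cdots y_L$.

\begin{theorem}\label{nonvanishing}
Assume the hypotheses of Theorem \ref{main} other than (\ref{ineq}), and suppose that $X$ is not uniruled. Then $\rho_{B,K}$ has a pole of order exactly $w$. The coefficient of $z^{-w}$ is a power series in $q$ with constant term $\pm\mathcal I\,\lambda^{k-1-N(A)}$.
\end{theorem}

\begin{proof}
We use (\ref{form}) and (\ref{point}) for $F=Z$. A superscript $0$ denotes the value at $Q=0$, which is a power series in $q$ and $y$.

\smallskip
\noindent{\bf Step 1: the terms with $B=0$.}
Call an $H^*(Z)$-valued series \emph{adapted} if, for every multi-index $K'$, the coefficient of $y^{K'}$ takes values in $\gamma^{K'}\cup H^{even}(Z)$. Adapted series form a ring containing $\Delta_Z$.

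In a class $(0,d)$ with $d>0$, all marked points lie over the same point of $Z$, and $\hat\gamma_i|_P$ is a multiple of $\gamma_i$. In the class zero, $f=e^{t/z}$. By the projection formula, $f^0|_Z$ is adapted. At $Q=0$, formula (\ref{form}) reads
\[
f^0|_Z=\Delta_Z\,e^{\sigma^0/z}\,c^0(z),\qquad c=\sum_ac_a\phi_a .
\]
Take logarithms and separate the polar part from the regular part. This shows that $\sigma^0$ and $c^0$ are adapted.

As the $\gamma_i$ have positive degree, the $H^0$-components of $\sigma^0$ and $c^0$ do not involve $y$. Thus $u^0=u_0$ and $b_0^0=b$. Also
\begin{equation}\label{q0}
\sigma^0|_{q=0}=t|_Z-\eta_Z .
\end{equation}
Dividing (\ref{point}) by $h_0$ gives
\begin{equation}\label{rho}
\rho=e^{(u-u_0)/z}\Big(\frac{b_0}{b}\,\Phi_Z(\sigma')+\sum_{a\neq0}\frac{b_a}{b}\,z\partial_a\Phi_Z(\sigma')\Big).
\end{equation}
Inside the bracket, the term without invariants of $Z$ is regular at $z=0$. A term involving an invariant in a class $A'\neq0$ has a pole of order at most $\ord(A')$.

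\smallskip
\noindent{\bf Step 2: the exponent.}
Let $A_0$ have least area among the classes of positive order. We claim that every monomial $Q^{B'}$ occurring in $u-u_0$ has $\omega(B')\geq\omega(A_0)$.

If not, take such a $B'$ of least area. It is nonzero by Step 1. Below the area $\omega(A_0)$ we have $\Phi_Z=1$. So by (\ref{rho}) some $\rho_{B',K'}$ has a pole of order exactly one. This contradicts Proposition \ref{bound}.

\smallskip
\noindent{\bf Step 3: classes of smaller area.}
Expand the exponential in (\ref{rho}), and consider a contribution to $\rho_{B,K}$ with a pole of order at least $w$. Suppose that it contains $e$ factors $(u-u_0)/z$.

Assume $e\geq1$. If the bracket contributes no invariant of $Z$, then $e\geq w\geq2$. By Step 2, $e$ copies of $A_0$ have total area at most $\omega(A)$. Their total order is at least $2e>w$, contrary to (M2). If the bracket contributes an invariant in a class $A'$, then $e+\ord(A')\geq w$. Now $A'$ and $e$ copies of $A_0$ have total area at most $\omega(A)$ and total order at least $w+e$, again contrary to (M2).

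So $e=0$, and the contribution involves an invariant in a class $A'$ of order at least $w$. By (M1), $\omega(A')\geq\omega(A)$. Hence $A'\in[A]$, and $\sigma'$ and the $b_a$ enter only through their values at $Q=0$. In particular no negative power of $q$ appears.

\smallskip
\noindent{\bf Step 4: the dimension count.}
Such a contribution distributes the variables $y_1,\dots,y_L$ among the insertions of $\langle\tau_{j'}([pt]),\dots\rangle_{A'}$.

Let $\delta$ be a homogeneous insertion coming from $\sigma'$ and carrying the variables $y_i$, $i\in S$. Since $\sigma^0$ is adapted,
\[
|\delta|-1\geq\sum_{i\in S}(|\gamma_i|-1).
\]
Equality holds only if $S=\emptyset$ and $|\delta|=1$, or if $S=\{i\}$ and $\delta$ is a scalar multiple of $\gamma_i$.

A derivative term in (\ref{rho}) has a factor $z$ and one further insertion $\delta$, taken from the part of $c^0$ of positive degree. By (\ref{dim}), these together lower the order of the pole by $|\delta|$. Since $c^0$ is adapted, $|\delta|>\sum_{i\in S}(|\gamma_i|-1)$, where $S$ is the set of variables that $\delta$ carries.

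It follows from (\ref{dim}) that the pole has order at most
\[
c_1(Z)(A')-\sum_{i=1}^L(|\gamma_i|-1)=w+N(A)-N(A')\leq w .
\]
The equality uses (\ref{dim}) for the term $A'=A$ of (\ref{I}), and the fact that $c_1(Z)+c_1(N)=\iota^*c_1(X)$ is constant on $[A]$.

A pole of order $w$ therefore requires $N(A')=N(A)$, no derivative, and equality for every insertion. Recall that $b_0^0/b=1$. At $q=0$, by (\ref{q0}), there is no insertion with $S=\emptyset$ and $|\delta|=1$. So the insertions are exactly the classes $\hat\gamma_i|_Z$, of which $k-1$ carry a factor $\lambda$. The Novikov variable contributes $(-\lambda)^{-N(A)}$. By (\ref{dim}), classes with $N(A')\neq N(A)$ contribute nothing to (\ref{I}). Summing over $A'$ gives $\pm\mathcal I\lambda^{k-1-N(A)}$, which is nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that $X$ is not uniruled, and put $n=\lfloor\omega(A)/r\rfloor$. Let $R$ be the coefficient of the highest pole of $\rho_{B,K}$. By Proposition \ref{bound},
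\[
R=s^{-n}(s-\lambda)^{1-(m-1)n}\,\Pi(\lambda,s)
\]
for a polynomial $\Pi$. By Theorem \ref{nonvanishing}, $R$ is a power series in $s$. So $\Pi=s^n\Pi_2$ for a polynomial $\Pi_2$. Setting $s=0$ gives
\[
\pm\mathcal I\,\lambda^{k-1-N(A)}=(-\lambda)^{1-(m-1)n}\,\Pi_2(\lambda,0).
\]
As $\mathcal I\neq0$, we conclude that $k-1-N(A)\geq1-(m-1)n$. This says that $k+(m-1)n\geq N(A)+2$, contradicting (\ref{ineq}). \qed

\subsection{Remarks on the hypotheses}

When $m=1$ we have $\tilde X=X$, and Theorem \ref{HLR} is not needed. The whole argument can then be run modulo the $Q^{B'}$ with $\omega(B')>\omega(A)$. It shows that $X$ has a uniruled class of area at most $\omega(A)$.

We do not know whether the dependence of (\ref{ineq}) on $k$ is necessary, or whether the sum in (\ref{I}) can be replaced by a single term. If $Z$ is a fiber of an almost complex fibration, the invariants of $X$ in fiber classes with a point insertion are the sums (\ref{I}) with $k=1$; compare \cite[\S2]{LR}. So removing the dependence on $k$ is bound up with showing that a uniruled fiber is always detected by insertions from the total space.

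\section{Applications}

\subsection{Symplectic spheres}

\begin{proof}[Proof of Corollary \ref{spheres}]
Apply Theorem \ref{main} to $Z=S$ and its fundamental class $A$, which is minimal and has $\langle[pt]\rangle_A=1$. Here $j=0$, $k=1$, $m=n-1$ and $N(A)=c-2$. Also $[A]=\{A\}$. Since $X$ is not uniruled, (\ref{ineq}) must fail. Thus $(n-2)\lfloor a/r\rfloor\geq c-1$, which is the stated bound. The examples are those of Proposition \ref{sharp}.
\end{proof}

\subsection{Projective submanifolds}

\begin{cor}\label{projective}
Let $Z\subset X$ have codimension $2m$ and a tubular neighborhood of size $r$. Suppose that $Z$ is a uniruled projective manifold on which $\omega$ is K\"ahler. If every minimal uniruled class $A$ satisfies
\[
(m-1)\lfloor\omega(A)/r\rfloor\leq N(A),
\]
then $X$ is uniruled.
\end{cor}

\begin{proof}
We recall the argument of Koll\'ar and Ruan (see \cite[\S4]{HLR}), keeping track of signs. Take a very general point $x\in Z$, so that all rational curves through $x$ are free. Let $A$ be the class of such a curve of least area. The stable maps through $x$ in class $A$ are irreducible, birational onto their images and unobstructed. They form a compact complex manifold of dimension $e=c_1(A)-2$.

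Integrating $\omega^2$ over the curves gives a semipositive $(1,1)$-form on this manifold. It is positive at a general point, because distinct maps have distinct images. So the invariant $\langle[pt],\omega^2,\dots,\omega^2\rangle_A$, with $e$ insertions $\omega^2$, is positive. In particular the minimal uniruled classes are exactly these classes $A$.

Choose one with $N(A)$ as small as possible. Every class of positive order in $[A]$ is again minimal, by Lemma \ref{order}. So the assumption on $N(A')$ holds, and all terms of (\ref{I}) are nonnegative. As $[\omega]^2$ comes from $X$, Theorem \ref{main} applies with $j=0$ and $k=1$.
\end{proof}

\subsection{Monotone toric divisors}

\begin{proof}[Proof of Corollary \ref{toric}]
Let $D_i$ be the toric divisors of $D$. Call a nonzero class $A$ movable if $D_i\cdot A\geq0$ for all $i$. The $D_i$ generate the effective cone, so $N^{-1}$ is big exactly when $N(A)<0$ for all movable $A$. A movable class has $c_1(A)=\sum D_i\cdot A\geq2$. By Givental's mirror theorem \cite{G1},
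\[
\langle\tau_{c_1(A)-2}([pt])\rangle_A^D=\frac1{\prod_i(D_i\cdot A)!}
\]
if $A$ is movable, and this invariant is zero for all other nonzero classes.

Suppose that $N^{-1}$ is not big, and choose a movable $A$ with $N(A)\geq0$. It is $c_1(A)$-minimal by Lemma \ref{examples}. For any embedding of $D$, the sum (\ref{I}) with $j=c_1(A)-2$, $k=1$ and $l=0$ is positive. By Theorem \ref{main}, the ambient manifold is uniruled.

Conversely, suppose that $N^{-1}$ is big. Let $Y=\PP(N\oplus\mathcal O)$, with zero section $D_0$ of normal bundle $N$ and infinity section $D_\infty$. Since
\[
H^0(Y,iD_\infty)=\bigoplus_{e=0}^iH^0(D,N^{-e}),
\]
the divisor $D_\infty$ is big. For large $i$, resolve the base locus of $|iD_\infty|$ by blow-ups over $D_\infty$. We obtain a projective manifold $Y'\supset D_0$ with a big, globally generated line bundle $\mathcal L$ that is trivial on $D_0$.

Let $X$ be the double cover of $Y'$ branched along a general member of $|\mathcal L^{2e}|$. This member is smooth and disjoint from $D_0$. The canonical bundle of $X$ is the pull-back of $K_{Y'}\otimes\mathcal L^e$, which is big for large $e$. So no rational curve passes through a very general point of $X$, and $X$ is not uniruled. As $D$ is simply connected, $D_0$ lifts to $X$ with normal bundle $N$.

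It remains to match the symplectic form. For small $\epsilon>0$, the class $[\omega_D]+\epsilon[D_\infty]$ is K\"ahler on $Y$. Subtract small multiples of the exceptional divisors of $Y'$ and pull back to $X$. This gives a K\"ahler class restricting to $[\omega_D]$ on $D$. By Moser's theorem the induced form on $D$ is symplectomorphic to $\omega_D$.
\end{proof}

For instance, a manifold containing a monotone product of projective spaces as a divisor is uniruled as soon as the normal bundle has nonnegative degree on a line in any one of the factors. The theorem of \cite{LR} gives this only for a factor of smallest dimension.

\end{document}
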